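# Coherent Fading Channels Driven by Optimal Finite Constellations: Sharp Asymptotics of the Gap to Ergodic Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the constrained capacity of a coherent fading channel approaches the ergodic capacity when the locations and probabilities of $M$ constellation points are optimized. With $m$ transmit and $n$ receive antennas and any fixed $snr$, a gap of $\varepsilon$ nats is attained with $(1+o(1))A\,snr^m\log^{3m}(1/\varepsilon)$ points and with no fewer. We identify $A$ for every $m$ and $n$ in terms of the least density of a band-limited quadrature. Outside the multiple-input–single-output case, $A$ has a closed form for $m=1,4,12$, and optimal constellations can be built from pieces of the hexagonal, $E_8$ and Leech lattices. When $n<m$ there is a second, polynomial regime: for $M$ between $snr^n$ and $snr^m$ the optimal gap is $snr^n/M$ up to logarithmic factors, and random constellations attain it. As an application, the best probabilistically shaped square QAM needs asymptotically $8\sqrt3/\pi\approx4.41$ times as many points as an optimal constellation.

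## I. Introduction

The ergodic capacity of a coherent fading channel is achieved by a Gaussian input [8], whereas a practical transmitter uses a finite constellation. The constrained capacity of such an input has no closed form, so it is studied asymptotically. Ramos and Rodrigues [1] obtained its low- and high-$snr$ expansions for a fixed constellation and one transmit antenna, and Rodrigues [2] treated the high-$snr$ behavior with several antennas. These results describe a given constellation. They leave open how close the *best* constellation of a given size comes to capacity, and what it looks like.

Without fading, this question goes back to Ungerboeck [3] and Ozarow and Wyner [4]; see also [5]. Wu and Verdú [6] showed that the gap on the real Gaussian channel vanishes exponentially in $M$. Ma, Wu and Yang [7] proved that the number of points needed for a gap $\varepsilon$ has order $\sqrt{snr}\log(1/\varepsilon)$. To our knowledge, even the order was unknown under fading.

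Fading adds two difficulties. One constellation must serve every channel realization, including rare strong ones that resolve its individual points. Moreover, a receiver with fewer antennas than the transmitter sees only a random projection of the constellation.

The contributions are as follows.

- We find the least constellation size for a given gap, including the leading constant, for all numbers of antennas. The result covers Rayleigh fading and, with one transmit antenna, Ricean and Nakagami fading.
- For $n<m$ we find the gap, up to logarithmic factors, in the range $snr^n\le M\le c\,snr^m$. The converse applies to every constellation.
- We evaluate the leading constant in the dimensions where the linear programming bound for sphere packing is sharp, and we quantify the loss of square QAM.

Some of the tools have precedents. Local approximation of the Gaussian law and Fourier-analytic converses appear, in one dimension, in [7]. Theorem 5.1 is a weighted version of the bound of Cohen, Cohn and Viazovska [13] for stealthy point processes, which adapts that of Cohn and Elkies [9]. The upper bound in Theorem 4.1 is a standard second-moment calculation, as in [14]. Its converse uses a positivity argument of Cassels–Montgomery type [15] and a martingale form of Stein's reverse weak-type inequality [16].

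Section II gives the model. Sections III and IV state the two main theorems. Section V evaluates the constants, Section VI treats QAM, and Section VII concludes. The proofs are in the appendices.

### A. Notation

We identify $\mathbb C^m$ with $\mathbb R^d$, $d=2m$, and write $x\cdot\xi=\operatorname{Re}\xi^\dagger x$ and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. The Euclidean and operator norms are $|\cdot|$ and $\|\cdot\|$. The density of $\mathcal{CN}(0,vI)$ is $\varphi_v$. The law $\mathcal{CN}(0,I_m)$ and its density are both denoted by $\gamma$. Logarithms are natural, $t_+=\max(t,0)$, and the positive constants $c,C$ may change from line to line.

## II. Model and Definitions

The channel is
$$y=\sqrt{snr}\,Hx+z,\qquad \mathsf E|x|^2\le m,$$
where $x\in\mathbb C^m$, $z\sim\mathcal{CN}(0,I_n)$ and the $n\times m$ matrix $H$ are independent. Only the receiver knows $H$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H^\dagger H$. We assume, for some $b>0$:

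- **(A1)** $HU$ has the law of $H$ for every unitary $U$.
- **(A2)** $\mathsf P(\lambda_1>t)=e^{-(b+o(1))t}$ as $t\to\infty$.
- **(A3)** If $\min(m,n)\ge2$, then $\mathsf P(\lambda_1>t,\lambda_2>c)=e^{-(b+o(1))t}$ for each fixed $c$.

Rayleigh fading with independent $\mathcal{CN}(0,2\sigma^2)$ entries satisfies these with $b=1/(2\sigma^2)$. Indeed, $\lambda_1\le\operatorname{tr}H^\dagger H$ gives the upper bounds. The lower bounds follow by confining $H$ to a unit ball around a diagonal matrix with entries $\sqrt t+2,\sqrt c+2,0,\dots$

For $m=1$ only the norm of $H$ matters, so (A1) is no restriction. Ricean fading with scattered power $2\sigma^2$ then has $b=1/(2\sigma^2)$. Nakagami fading with shape $\kappa$ and spread $w$ has $b=\kappa/w$.

The ergodic capacity is $\mathcal C(snr)=\mathsf E\log\det(I+snr\,H^\dagger H)$. The *gap* of an input law $\mu$ is
$$\Delta(\mu,snr)=\mathcal C(snr)-I(x;y\mid H).$$
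Let $\Delta_M(snr)$ be its infimum over inputs that meet the power constraint and have at most $M$ atoms. Let $M_\varepsilon(snr)$ be the least number of atoms of such an input with gap at most $\varepsilon$.

The constants involve one geometric quantity. Let $B\subset\mathbb R^d$ be a bounded open set containing $0$. A nonnegative tempered measure $\nu$ is *$B$-exact* if
$$\int f\,d\nu=\int f\,dx$$
for every Schwartz function $f$ whose Fourier transform has compact support in $B$. Let $N(B,R)$ be the least number of support points that a $B$-exact measure can have in $(0,R)^d$. Translates of exact measures are exact, so $N(B,R)\ge\lfloor R/r\rfloor^dN(B,r)$. Hence the *quadrature density*
$$\theta(B):=\lim_{R\to\infty}\frac{N(B,R)}{R^d}=\sup_R\frac{N(B,R)}{R^d}$$
exists. It increases with $B$, and $\theta(tB)=t^d\theta(B)$. Poisson summation, applied to a suitable translate of the dual lattice, gives
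$$\theta(B)\le\operatorname{covol}(\Lambda)\quad\text{for every lattice }\Lambda\text{ with }\Lambda\cap B=\{0\}.\tag{1}$$
We write $\theta_d$ for the quadrature density of the unit ball.

## III. Dense Constellations

We call $\min(m,n)=1$ the *rank-one case*. In that case $\Pi_\omega$ denotes the orthogonal projection onto the line $\mathbb C\omega$. Otherwise $\Pi_\omega=I$. For $u\in\mathbb C^m$ and $\omega\neq0$ put
$$\rho(u,\omega)=1-2|u|^2+|\Pi_\omega u|^2,\qquad \mathcal U=\{u:\min_\omega\rho(u,\omega)>0\}.$$
For $u\in\mathcal U$ let $B_u=\{\omega:|\omega|<\rho(u,\omega)\}$. Sets of this form are understood to contain the origin.

**Theorem 3.1.** *Assume (A1)–(A3). Let $\varepsilon\to0$, with $snr$ bounded away from zero and $\log snr=o(\log(1/\varepsilon))$; in particular, $snr$ may be fixed. Then*
$$M_\varepsilon(snr)=(1+o(1))\,A_{m,n}\Big(\frac{snr}{b}\Big)^m\log^{3m}\frac1\varepsilon,\qquad A_{m,n}=\frac1{(8\pi^2)^m}\int_{\mathcal U}\theta(B_u)\,du.$$
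*If $m=1$ or $n\ge2$, then*
$$A_{m,n}=A_m:=\frac{(2m)!\;\theta_{2m}}{(8\pi)^m\,(3m)!}.$$
*If $n=1<m$, then $2^{-m}A_m\le A_{m,1}<A_m$.*

*Proof.* See Appendix B. ∎

The set $B_u$ has a simple meaning. Put $L=\log(1/\varepsilon)$. Near the point $\sqrt L\,u$, the constellation must imitate the Gaussian law on a band of frequencies proportional to $B_u$. An error at normalized frequency $\omega$ is visible only under a strong channel gain, and the cheapest way to see it costs a factor $e^{-L|\omega|}$. The location of the error contributes a further factor $e^{-L(1-\rho(u,\omega))}$. The error is therefore harmless when $|\omega|>\rho(u,\omega)$.

Thus the upper tail of the fading law governs the optimal gap, whereas deep fades govern the high-$snr$ expansions in [1]. The theorem also shows that the second receive antenna changes the constant and that further ones do not.

Inverting the relation between $M$ and $\varepsilon$ gives the gap itself.

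**Corollary 3.2.** *Let $L_M=\big(b^mM/(A_{m,n}snr^m)\big)^{1/(3m)}$. If $snr$ is bounded away from zero, $L_M\to\infty$ and $\log snr=o(L_M)$, then*
$$\Delta_M(snr)=e^{-(1+o(1))L_M}.$$

With $A_1$ from Section V, this specializes to the three scalar models of [1].

**Corollary 3.3.** *For $m=n=1$, fixed $snr$ and $M\to\infty$,*
$$-\log\Delta_M(snr)=(1+o(1))\Big(\frac{16\sqrt3\,\pi\,b\,M}{snr}\Big)^{1/3},$$
*where $b=1/(2\sigma^2)$ for Rayleigh and Ricean fading and $b=\kappa/w$ for Nakagami fading.*

## IV. High-snr Regime with Fewer Receive than Transmit Antennas

When $n<m$, the receiver distinguishes about $snr^n$ cells, while Corollary 3.2 requires more than $snr^m$ points. The next theorem covers the range in between.

**Theorem 4.1.** *Let $n<m$. Assume (A1), (A2) and $\mathsf P(\lambda_n>0)>0$. There are constants $c,C$ such that, for all large $snr$ and all $M$ with $snr^n\le M\le c\,snr^m$,*
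$$\frac{snr^n}{M\,(\log snr)^C}\le\Delta_M(snr)\le C\,\frac{snr^n}{M}.$$

*Proof.* See Appendix C. ∎

The upper bound is attained by independently drawn points with suitable probabilities. In this range, therefore, no lattice or algebraic structure improves on a random constellation by more than a logarithmic factor. Beyond it, the behavior changes abruptly.

**Corollary 4.2.** *Under Rayleigh fading, let $M=\lfloor snr^r\rfloor$ and $snr\to\infty$. Then*
$$\Delta_M(snr)=\begin{cases}snr^{-(r-n)+o(1)},& n<r<m,\\[3pt] \exp\!\Big(-(1+o(1))\,(b^m/A_{m,n})^{1/(3m)}\,snr^{(r-m)/(3m)}\Big),& r>m.\end{cases}$$

## V. Some Quadrature Density Results

Inequality (1) bounds $\theta_d$ from above by means of lattice packings. The following theorem bounds it from below.

**Theorem 5.1.** *Let $f$ be a real even Schwartz function on $\mathbb R^d$ with $f(x)\le0$ for $|x|\ge1$, $\hat f\ge0$ and $\hat f(0)>0$. Then $\theta_d\ge\hat f(0)/f(0)$.*

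*Proof.* See Appendix D. ∎

The choice $f(x)=(1-|x|^2)e^{-d|x|^2}$ shows that $\theta_d>0$ for every $d$.

Functions satisfying the hypotheses with $\hat f(0)/f(0)$ equal to $\sqrt3/2$, $2^{-4}$ and $2^{-24}$ exist for $d=2$ [12, Theorem 1.1], $d=8$ [10] and $d=24$ [11], respectively. These numbers are also the covolumes of the hexagonal, $E_8$ and Leech lattices scaled to minimum distance $1$. The two bounds therefore meet:

| $m$ | Lattice | $\theta_{2m}$ | $A_m$ |
|---|---|---|---|
| $1$ | hexagonal | $\sqrt3/2$ | $1/(16\sqrt3\,\pi)$ |
| $4$ | $E_8$ | $2^{-4}$ | $8!/\big(2^4(8\pi)^4\,12!\big)$ |
| $12$ | Leech | $2^{-24}$ | $24!/\big(2^{24}(8\pi)^{12}\,36!\big)$ |

Reference [12] is a recent preprint. It is used only for the lower bound on $\theta_2$. Theorems 3.1 and 4.1 do not depend on it.

## VI. Practical Applications

For one transmit antenna, Appendix B yields an asymptotically optimal design. The points fill a disc of radius about $\sqrt L$ and carry Gaussian-shaped probabilities. They form hexagonal patches whose density at $x$ is proportional to $(L-|x|^2)^2$.

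Probabilistic shaping of square QAM optimizes the probabilities but keeps a uniform grid. Its cost can be found exactly.

**Theorem 6.1.** *Let $m=1$, and consider the regime of Theorem 3.1. Restrict the input to an $N\times N$ square grid with arbitrary spacing and probabilities. The least $N^2$ that achieves a gap of at most $\varepsilon$ is*
$$(1+o(1))\,\frac{snr}{2\pi^2b}\log^3\frac1\varepsilon=\Big(\frac{8\sqrt3}{\pi}+o(1)\Big)M_\varepsilon(snr).$$

*Proof.* See Appendix E. ∎

Optimizing the locations as well as the probabilities thus saves about $2.14$ bits of constellation size, asymptotically, under each of the three fading models.

## VII. Conclusions

The gap to ergodic capacity of the best $M$-point constellation decays as a stretched exponential in $M^{1/(3m)}$, with a constant fixed by the fading tail and a quadrature density. With fewer receive than transmit antennas, a polynomial regime comes first.

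Three questions remain open. We have no closed form for $A_{m,n}$ outside the cases in Section V. We do not know whether the logarithm in Theorem 4.1 is needed. Finally, as $snr\to\infty$, neither theorem covers the window in which $M/snr^m$ lies between a constant and $(\log snr)^{3m}$.

## Appendix A: Auxiliary Results

For a matrix $G$ with $m$ columns, let $p$ and $g$ be the densities of $Gx+z$ when $x\sim\mu$ and $x\sim\gamma$, respectively. Put
$$D_\mu(G)=D(p\|g),\qquad \overline D(\mu,snr)=\mathsf E\,D_\mu(\sqrt{snr}\,H).$$
We use the standard bound $\int(\sqrt p-\sqrt g)^2\le D(p\|g)$.

**Lemma A.1.** *Let $P=\int|x|^2d\mu<\infty$.*

1. *If $G_1^\dagger G_1\preceq G_2^\dagger G_2$, then $D_\mu(G_1)\le D_\mu(G_2)$.*
2. *If $P\le m$, then $\Delta(\mu,snr)\ge\overline D(\mu,snr)$.*
3. *If $P>0$, the dilate of $\mu$ with power $m$ has gap at most $\overline D(\mu,snr\cdot m/P)$.*
4. *Suppose a measure $\mu_0$ of mass $Z$ produces the output density $p_0$, and put $\chi=\int(p_0-g)^2/g$. Then $(Z-1)^2\le\chi$ and $D_{\mu_0/Z}(G)\le\chi/Z^2$.*

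*Proof.* Part 1 is data processing, since $G_1=TG_2$ for some $T$ with $\|T\|\le1$.

Expanding $\mathsf E\log g(y)$ gives
$$I(x;Gx+z)=\log\det(I+G^\dagger G)+\operatorname{tr}\big[\Gamma(\mathsf Exx^\dagger-I)\big]-D_\mu(G),$$
where $\Gamma=G^\dagger(I+GG^\dagger)^{-1}G$. For $G=\sqrt{snr}H$, (A1) makes $\mathsf E\Gamma$ a multiple of the identity, with trace $snr\,\mathcal C'(snr)$. Hence
$$\Delta(\mu,snr)=\overline D(\mu,snr)+snr\,\mathcal C'(snr)(1-P/m),\tag{2}$$
which proves part 2.

Put $s'=snr\cdot m/P$. The dilate has gap $\mathcal C(snr)-\mathcal C(s')+\Delta(\mu,s')$. Concavity gives $\mathcal C(snr)-\mathcal C(s')\le-s'\mathcal C'(s')(1-P/m)$, so (2) yields part 3.

For part 4, the $\chi^2$-divergence of $p_0/Z$ from $g$ equals $(\chi-(Z-1)^2)/Z^2$, and it dominates the relative entropy. ∎

**Lemma A.2.** *Let $\nu$ be $B$-exact. Every unit cube has $\nu$-mass at most $C(B)$. If $B'\ni0$ is open with closure in $B$, then every Schwartz function $f$ satisfies*
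$$\Big|\int f\,d\nu-\int f\,dx\Big|\le C(B,B')\max_{|\alpha|\le d+2}\int_{\mathbb R^d\setminus B'}|\partial^\alpha\hat f|.$$

*Proof.* For the first claim, apply exactness to translates of $|\phi|^2$, where $\phi(0)\ne0$ and $\hat\phi$ is supported in a small ball.

For the second, take $\beta\in C_c^\infty(B)$ equal to $1$ on $B'$, and define $f_1$ by $\hat f_1=(1-\beta)\hat f$. By exactness, the left side is $|\int f_1d\nu|$. The maximum on the right bounds $(1+|x|^2)^{m+1}|f_1(x)|$ up to a constant. The first claim completes the proof. ∎

## Appendix B: Proof of Theorem 3.1

Replace $H$ by $\sqrt bH$ and $snr$ by $s=snr/b$, so that $b=1$. Put
$$L=\log\frac1\varepsilon,\qquad K=\frac{L\sqrt s}{\pi\sqrt8},\qquad\Theta=\int_{\mathcal U}\theta(B_u)\,du.$$
Then $cL\le K\le e^{o(L)}$, and
$$\frac{\pi^2K^2}{s\tau L}=\frac L{8\tau}\qquad(\tau>0).\tag{3}$$
We must show that $M_\varepsilon=(\Theta+o(1))K^dL^m$.

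The formulas for $A_{m,n}$ then follow from $\int(1-|u|^2)_+^{2m}du=\pi^m(2m)!/(3m)!$. If $m=1$ or $n\ge2$, then $B_u$ is the ball of radius $1-|u|^2$. If $n=1<m$, then $\mathcal U=\{|u|^2<1/2\}$, and $B_u$ lies between the balls of radii $1-2|u|^2$ and $1-|u|^2$.

Below, $o(\cdot)$ refers to $L\to\infty$ with $h,\eta,a$ fixed, uniformly in the other variables. The constants in $O(h)$, $O(\eta)$ and $O(1/a)$ depend only on $m$.

### A. Achievability

**Step 1: the bands.** Fix a small $h>0$. Let $Q_j$, with centers $u_j$, be the cubes of a grid of side $h$ that meet the unit ball. Put
$$B_j'=\{|\omega|<\rho(u_j,\omega)_++h\},\qquad B_j=\{|\omega|<\rho(u_j,\omega)_++2h\}.$$
We claim that
$$\sum_j\theta(B_j)h^d\to\Theta\qquad(h\to0).\tag{4}$$
The densities $\theta(B_j)$ are bounded, since each $B_j$ lies in the ball of radius $2$. For fixed $u\in\mathcal U$ and $Q_j\ni u$, the set $B_j$ lies between two dilates of $B_u$ whose ratios tend to $1$. Thus $\theta(B_j)\to\theta(B_u)$.

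Up to a null set, it remains to consider $n=1<m$ and $1/2<|u|^2<1$. For small $h$, every $\omega\in B_j$ orthogonal to $\mathbb Cu_j$ then has $|\omega|<2h$. Apply (1) to $2\mathbb Z^2\oplus2h\mathbb Z^{d-2}$, with the first summand in $\mathbb Cu_j$. This gives $\theta(B_j)\le4(2h)^{d-2}\to0$. Dominated convergence proves (4).

**Step 2: the constellation.** Let $v=L^{-1/2}$. Write a sample of $\gamma$ as $X+X'$, with independent $X\sim\mathcal{CN}(0,(1-v)I)$ and $X'\sim\mathcal{CN}(0,vI)$. Define
$$\gamma_j(x)=\mathsf E\big[\varphi_v(x-X);\,X\in\sqrt LQ_j\big].$$
Let $Q_j^+$ be the open cube concentric with $\sqrt LQ_j$ and of side $h\sqrt L+2L^{1/3}$.

By the definition of $\theta$, there is a $KB_j$-exact measure $\nu_j$ with at most $\theta(B_j)K^d\operatorname{vol}(Q_j^+)$ support points in $Q_j^+$. It is a rescaled $B_j$-exact measure. Set
$$\mu_0=\sum_j\mathbf 1_{Q_j^+}\gamma_j\,\nu_j.$$
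This measure has at most $\big(\sum_j\theta(B_j)h^d+o(1)\big)K^dL^m$ atoms.

**Step 3: the quadrature error.** Fix $\tau\in[h,2]$ and $G$ with $\|G\|^2\le s\tau L$. In the rank-one case, assume also that $G=G\Pi_e$ for a unit vector $e$. Otherwise $e$ is arbitrary. Put $\rho_j=\rho(u_j,e)$. Let $p_j$ and $g_j$ be the output densities produced by $\gamma_j\nu_j$ and $\gamma_j\,dx$.

For fixed $X$ and $y$, the function $x\mapsto\varphi_v(x-X)\varphi_1(y-Gx)$ is a multiple of a Gaussian density with covariance $\Sigma=(v^{-1}I+G^\dagger G)^{-1}$. After centering, and in the variable $Kx$, this density has Fourier transform $e^{-q}$, where $q(\omega)=\pi^2K^2\omega^\dagger\Sigma\omega$. The eigenvalues of $q$ lie between $cL$ and $e^{o(L)}$. By Lemma A.2, $\nu_j$ integrates the density with error at most
$$\delta_j=\exp\Big(-(1-h)\inf_{\omega\notin B_j'}q(\omega)+o(L)\Big).$$
Averaging over $X$ gives $|p_j-g_j|\le\delta_jg_j$.

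By (3), $q(\omega)\ge(1-o(1))L|\omega|^2/(8\tau)$. In the rank-one case we also have $q(\omega)\ge cL^{3/2}|\omega-\Pi_e\omega|^2$. So for $\omega\notin B_j'$, either $q(\omega)\ge cL^{5/4}$ or $\rho(u_j,\omega)=\rho_j+o(1)$. In both cases, therefore,
$$\delta_j^2\le\exp\Big(-(1-h)L\,\frac{((\rho_j)_++h)^2}{4\tau}+o(L)\Big)\le1.\tag{5}$$

**Step 4: the weight of a patch.** Under the Gaussian input, $g_j(y)/g(y)=\mathsf P(X\in\sqrt LQ_j\mid y)$, and $y$ depends on $X$ only through $\Pi_eX$. Jensen's inequality and Gaussian tail bounds give
$$\begin{aligned}\int\frac{g_j^2}g&\le\mathsf E\big[\mathsf P(X\in\sqrt LQ_j\mid\Pi_eX)^2\big]\\&\le\mathsf P(X\in\sqrt LQ_j)\,\mathsf P\big((I-\Pi_e)X\in\sqrt L(I-\Pi_e)Q_j\big)\\&\le e^{-L(|u_j|^2+|u_j-\Pi_eu_j|^2-O(h))}=e^{-L(1-\rho_j-O(h))}.\end{aligned}$$
Since $\rho-(1-h)\rho_+^2/(4\tau)\le\tau/(1-h)$ for every real $\rho$, this and (5) yield
$$\int\frac{(p_j-g_j)^2}g\le e^{-L(1-\tau-O(h))}.$$

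The output density of $\mu_0$ satisfies $p_0-g=\sum_j(p_j-g_j)-r$. Here $r$ is the sum of $g-\sum_jg_j$ and the outputs of the discarded measures $\mathbf 1_{(Q_j^+)^c}\gamma_j\nu_j$. Since $p_j\le2g_j$, we have $0\le r\le2g$. The bound on unit cubes in Lemma A.2 gives
$$\int r\le\mathsf P(|X|^2>L)+e^{-cL^{7/6}}\le e^{-L+o(L)}.$$
Thus $\int r^2/g\le2\int r\le e^{-L+o(L)}$. The number of cubes is fixed, so
$$\int\frac{(p_0-g)^2}g\le e^{-L(1-\tau-O(h))}.\tag{6}$$

**Step 5: averaging over the fading.** Apply (6) with $G=e^\dagger$ and $\tau=h$, for each coordinate vector $e$. By Cauchy–Schwarz, the mass of $\mu_0$ tends to $1$, and the power $P$ of its normalization $\mu$ tends to $m$.

Now take $G=\sqrt{sm/P}\,H$ and $\tau=\max(h,m\lambda_1/(PL))$. Assumption (A2) gives $\mathsf E[e^{\tau L};\tau\le2]\le e^{hL+o(L)}$. By (6) and Lemma A.1(4), the event $\{\tau\le2\}$ contributes at most $e^{-L(1-O(h))}$ to $\mathsf ED_\mu(G)$.

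On the complement, convexity of relative entropy gives $D_\mu(G)\le m\log(1+\|G\|^2)+P$. By (A2), this contributes at most $e^{-2L+o(L)}$.

Lemma A.1(3) now provides an admissible constellation with gap at most $e^{-L(1-O(h))}$. Replace $L$ by $L/(1-O(h))$, let $h\to0$ and use (4). This proves $M_\varepsilon\le(\Theta+o(1))K^dL^m$.

### B. Converse

Consider a sequence of inputs $\mu$ with $M$ atoms and gap at most $e^{-L}$. Passing to a subsequence, we may assume that the $i$th value of $L$ is at least $i$. Fix a small $\eta>0$, and then a large $a$.

**Step 1: test channels.** For $\tau\in[\eta/2,1/2]$ and orthonormal vectors $e,e'$, put
$$G=\sqrt{s\tau L}\,ee^\dagger+2\sqrt a\,e'e'^\dagger.$$
The second term is omitted in the rank-one case.

By (A1), the leading eigenvectors of $H^\dagger H$ may be taken Haar distributed and independent of the eigenvalues. With these as $e,e'$, we have $G^\dagger G\preceq sH^\dagger H$ when $\lambda_1>\tau L$ and, if the second term is present, $\lambda_2>4a/s$. Lemma A.1(1,2), (A2) and (A3) therefore give, for Haar distributed $(e,e')$,
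$$\mathsf E\,D_\mu(G)\le e^{-L(1-\tau)+o(L)}.\tag{7}$$

**Step 2: test functions.** Let $S$ be the range of $G$. Suppose that $F(x)$ depends only on the projection $x_S$ and extends to an entire function of the real coordinates of $S$. Suppose also that, for real coordinate vectors $y,w$,
$$|F(y+iw)|\le C_F\exp\big(-\tfrac a2|\Pi(y-x_1)|^2+2a|w|^2+2\pi\zeta\cdot w\big).\tag{8}$$
Here $\zeta\in\mathbb Ce$, and $\Pi$ is the orthogonal projection onto a complex subspace of $S$. We claim that, with $D=D_\mu(G)$,
$$\Big|\int F\,d(\mu-\gamma)\Big|\le C\,C_F\exp\Big(\frac{\pi^2|\zeta|^2}{s\tau L-2a}\Big)\Big(\sqrt D\,e^{-(1-2/a)|\Pi x_1|^2/2}+D\Big).\tag{9}$$

The test channel is equivalent to observing $Y=x_S+W$, where $W$ has independent complex Gaussian components of variances $1/(s\tau L)$ and $1/(4a)$ along $e$ and $e'$. Let $p,g$ be the densities of $Y$ under $\mu,\gamma$.

Define $\phi(y)=\mathsf EF(y+iW')$, with $W'$ an independent copy of $W$. In real coordinates, the law of $W+iW'$ is invariant under multiplication by unimodular scalars. The mean value property then gives $\mathsf E\phi(x_S+W)=F(x)$, so that $\int F\,d(\mu-\gamma)=\int\phi\,(p-g)$.

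A Gaussian integral in (8) shows that
$$|\phi(y)|\le C\,C_F\exp\Big(\frac{\pi^2|\zeta|^2}{s\tau L-2a}-\frac a2|\Pi(y-x_1)|^2\Big).$$
Under $g$, the covariance of $Y$ is at most $(1+1/(4a))I$. Hence
$$\int e^{-a|\Pi(y-x_1)|^2}g(y)\,dy\le e^{-(1-2/a)|\Pi x_1|^2}.$$
Finally, $|p-g|\le2\sqrt g\,|\sqrt p-\sqrt g|+(\sqrt p-\sqrt g)^2$. Cauchy–Schwarz gives (9).

**Step 3: local Fourier coefficients.** Define
$$V(u,\omega)=\int e^{-(a+1)|x-\sqrt Lu|^2-2\pi iK\omega\cdot x}\Big(\frac{\mu(dx)}{\gamma(x)}-dx\Big).$$
Let $\mathcal U_\eta=\{u:\min_\omega\rho(u,\omega)\ge3\eta\}$ and $B_u^\eta=\{|\omega|<\rho(u,\omega)-2\eta\}$. Fix $u\in\mathcal U_\eta$ and $\omega\in B_u^\eta$, both nonzero. Put $x_1=(1+1/a)\sqrt Lu$ and $\xi=K\omega$. Completing the square gives
$$|V(u,\omega)|=\pi^me^{(1+1/a)L|u|^2}\Big|\int F_0\,d(\mu-\gamma)\Big|,\qquad F_0(x)=e^{-a|x-x_1|^2-2\pi i\xi\cdot x}.\tag{10}$$

We claim that, up to a uniform error $e^{-cL^{4/3}}$, $F_0$ is an average of functions satisfying (8) with $C_F\le e^{o(L)}$ and
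$$|\zeta|\le K(|\omega|+o(1)),\qquad|\Pi x_1|^2\ge L|\Pi_eu|^2,\qquad\rho(u,e)\ge\max(|\omega|,\eta)+\eta.\tag{11}$$

*Case $\min(m,n)\ge2$.* Let $\Pi$ project onto $\mathbb Cu$, and let $\beta\sim\mathcal{CN}(0,a\pi^{-2}(I-\Pi))$. Then
$$F_0(x)=\mathsf E\,e^{-a|\Pi(x-x_1)|^2-2\pi i(\xi-\beta)\cdot x}.$$
Discard the event $|\beta|>L^{2/3}$. For each remaining term take $\zeta=\xi-\beta$, and choose $e,e'$ with $\zeta\in\mathbb Ce$ and $u\in\operatorname{span}(e,e')$. Then (8) and (11) hold.

*Rank-one case.* Write the Fourier inversion formula for $F_0$ in polar coordinates over complex lines. With $e$ uniform on the unit sphere,
$$F_0(x)=c_m\,\mathsf E_e\int_{\mathbb C}\hat F_0(te)\,e^{2\pi i\,t\cdot(e^\dagger x)}|t|^{2m-2}\,dt.$$
The inner integral is a Gaussian integral with a polynomial weight. It equals
$$e^{-\pi^2|\xi-\Pi_e\xi|^2/a}\;R_e\big(e^\dagger(x-x_1)\big)\;e^{-a|\Pi_e(x-x_1)|^2-2\pi i\,\Pi_e\xi\cdot x},$$
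where $R_e$ is a polynomial of degree at most $2m-2$ in two real variables, with coefficients of size at most $e^{o(L)}$.

Discard the directions with $|\xi-\Pi_e\xi|>L^{2/3}$. The other terms satisfy (8) with $\Pi=\Pi_e$ and $\zeta=\Pi_e\xi$. The last inequality in (11) follows from $u\in\mathcal U_\eta$ when $|\omega|\le\eta$. When $|\omega|>\eta$, it follows from $\rho(u,e)=\rho(u,\omega)+o(1)$. The claim is proved.

**Step 4: averaging over rotations.** Choose $\tau=\max(|\omega|,\eta)/2$. By (11),
$$\tau+\frac{|\omega|^2}{4\tau}\le\rho(u,e)-\eta.$$
Rotate $(u,\omega)$, together with the decomposition, by a Haar unitary $U$. Each pair $(e,e')$ becomes Haar distributed, so (7) applies.

Insert (3), (7) and (11) into (9) and (10). After division by $L$, and up to $O(1/a)+o(1)$, the two terms have exponents at most
$$|u|^2+\frac{|\omega|^2}{8\tau}-\frac{1-\tau}2-\frac{|\Pi_eu|^2}2=\frac12\Big(\tau+\frac{|\omega|^2}{4\tau}-\rho(u,e)\Big)\le-\frac\eta2$$
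and
$$|u|^2+\frac{|\omega|^2}{8\tau}-(1-\tau)\le-\eta.$$
The second bound uses $\rho(u,e)\le1-|u|^2$. For $a$ large, $\mathsf E|V(Uu,U\omega)|\le e^{-\eta L/3}$. The domain of $(u,\omega)$ is bounded and unitarily invariant, so
$$\int_{\mathcal U_\eta}\int_{B_u^\eta}|V(u,\omega)|\,d\omega\,du\le Ce^{-\eta L/3}.\tag{12}$$

**Step 5: counting points.** Let $\nu_u$ be the image of the measure
$$K^de^{-(a+1)|x-\sqrt Lu|^2}\,\mu(dx)/\gamma(x)$$
under $x\mapsto K(x-\sqrt Lu)$. Let $\psi(x)=e^{-(a+1)|x|^2/K^2}$. Then $|\hat\nu_u(\omega)-\hat\psi(\omega)|=K^d|V(u,\omega)|$.

Since $K^d=e^{o(L)}$, the bound (12) remains summable along our sequence after multiplication by $K^d$. Thus, for almost every $u\in\mathcal U_\eta$,
$$\int_{B_u^\eta}|\hat\nu_u-\hat\psi|\,d\omega\to0.\tag{13}$$

Fix such a $u$. Testing against translates of $|\phi|^2$, as in Lemma A.2, shows that the $\nu_u$ have uniformly bounded mass on unit cubes. Every subsequence therefore has a vague limit point. By (13) and $\psi\to1$, each limit point is $B_u^\eta$-exact. The number of support points in an open set is lower semicontinuous under vague convergence, so
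$$\liminf\#\Big(\operatorname{supp}\mu\cap\big(\sqrt Lu+(0,R/K)^d\big)\Big)\ge N(B_u^\eta,R).$$

The integral of this count over all $u\in\mathbb R^d$ is $MR^d/(K^dL^m)$. Apply Fatou's lemma as $L\to\infty$, and again as $R\to\infty$:
$$\liminf\frac M{K^dL^m}\ge\int_{\mathcal U_\eta}\theta(B_u^\eta)\,du.$$
Since $B_u^\eta\supset(1-2\eta/\min_\omega\rho(u,\omega))B_u$, the right side tends to $\Theta$ as $\eta\to0$. ∎

## Appendix C: Proof of Theorem 4.1

### A. Upper bound

Draw $x_1,\dots,x_M$ independently with density $\varphi_2$, and set
$$\mu_0=\frac1M\sum_i\frac{\gamma(x_i)}{\varphi_2(x_i)}\,\delta_{x_i}.$$
Its output density $p_0$ has mean $g$. Under the Gaussian input, the posterior density of $x$ is at most $\pi^{-m}\det(I+G^\dagger G)$. Hence
$$\frac{\varphi_1(y-Gx)}{g(y)}\le\det(I+G^\dagger G)\,e^{|x|^2},$$
and averaging over the sample gives
$$\mathsf E\int\frac{(p_0-g)^2}g\le\frac{\det(I+G^\dagger G)}M\int\frac{\gamma^2}{\varphi_2}e^{|x|^2}dx=\frac{4^m\det(I+G^\dagger G)}M.$$

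For $G=\sqrt{2\,snr}\,H$, the determinant has mean at most $C\,snr^n$. By Markov's inequality and the law of large numbers, some sample has mass at least $1/2$, normalized power at least $m/2$, and $\mathsf E_H\int(p_0-g)^2/g\le C\,snr^n/M$. Lemma A.1(1,3,4) gives the upper bound.

### B. Lower bound

Put $\ell=\log snr$, and write $X\lesssim Y$ for $X\le\ell^CY$. Let $\mu$ be admissible with at most $M$ atoms, and put $\delta=\Delta(\mu,snr)+snr^{-m}$. Since $snr^{n-m}\le snr^n/M\le1$, it suffices to prove $snr^n/M\lesssim\delta$. We may assume that $\delta$ is smaller than any prescribed negative power of $\ell$.

Choose $c_0>0$ with $\mathsf P(\lambda_n\ge c_0)>0$, and put $\sigma^2=4/(c_0\,snr)$. Let
$$J_t=J_0+W_t/\ell,\qquad0\le t\le1,\qquad J=J_1.$$
Here $J_0$ is a Haar distributed $n\times m$ matrix with orthonormal rows. The entries of $W_t$ are standard complex Brownian motions, independent of each other and of $J_0$.

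Call $J$ *good* if $\|J-J_0\|\le1/2$. This fails with probability at most $e^{-c\ell^2}$. A good $J$ has singular values in $[1/2,3/2]$, and its row space is uniformly distributed. Lemma A.1(1,2) gives
$$\mathsf E[D_\mu(J/\sigma);\,J\text{ good}]\le C\delta.\tag{14}$$

**Step 1: crowding is rare.** Call $(x,J)$ *crowded* if, for some $t\ge\sigma$,
$$\mu\{x':|J(x'-x)|\le t\}\ge\Lambda t^{2n},\qquad\Lambda=4e^416^n.$$
Such a $t$ is at most $1$. At the cost of replacing $\Lambda$ by $4^{-n}\Lambda$, we may round it up to one of $O(\ell)$ values $2^i\sigma$.

Fix one of these values $t$ and a good $J$. Let $p^t,g^t$ be the densities of $Jx+tz$ under $\mu,\gamma$. Then $g^t\le(4/\pi)^n$. If $x$ satisfies the rounded inequality, then $p^t(y)\ge4g^t(y)$ whenever $|y-Jx|\le t$. The $\mu$-mass of such $x$ is therefore at most
$$C\int_{p^t\ge4g^t}p^t\le C\int\big(\sqrt{p^t}-\sqrt{g^t}\big)^2\le C\,D_\mu(J/\sigma).$$
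Summing over $t$ and using (14),
$$\int\mathsf P\big((x,J)\text{ crowded}\big)\,\mu(dx)\lesssim\delta.\tag{15}$$

Delete from $\mu$ the atoms that are crowded with probability at least $1/2$, and those with $|x|>snr^m$. Call the remainder $\mu'$. The deleted mass is $\lesssim\delta$, and hence below $1/2$. Each atom $x$ of $\mu'$ is uncrowded for some good $J$, so
$$\mu\{x':|x'-x|\le t\}\le\Lambda(2t)^{2n}\qquad(t\ge\sigma).\tag{16}$$

**Step 2: large densities contribute little.** Let $p'(y)=\int\varphi_{\sigma^2}(y-Jx')\,\mu'(dx')$ and $T=\ell^{2n+2}$. We show that
$$\mathsf E\int_{p'>T}p'^2\,dy\lesssim\delta.\tag{17}$$

Fix an atom $x$ of $\mu'$ and $z\in\mathbb C^n$ with $|z|\le\ell$. The process
$$Z_t=\int\varphi_{\sigma^2+(1-t)|x'-x|^2/\ell^2}\big(\sigma z-J_t(x'-x)\big)\,\mu'(dx')$$
is a bounded continuous martingale with $Z_1=p'(Jx+\sigma z)$.

Split the integral into $O(\ell)$ shells: the ball $|x'-x|\le r=\sigma$, and the sets $r/2<|x'-x|\le r$ for $r=2\sigma,4\sigma,\dots$ By (16), each shell contributes $O(\ell^{2n})$ to $Z_0$. So $Z_0<T$. If $t_*$ is the first time that $Z_t=T$, optional stopping gives
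$$\mathsf E[Z_1;Z_1>T]\le T\,\mathsf P(t_*\le1).$$

At time $t_*$, some shell, of radius $r$ say, contributes at least $cT/\ell$. On that shell the variance lies in $[t_0^2/4,t_0^2]$, where $t_0^2=\sigma^2+(1-t_*)r^2/\ell^2$. Decomposing the Gaussian kernel into dyadic annuli shows that, for some $t\ge t_0$, the set
$$\{x':|x'-x|\le r,\ |\sigma z-J_{t_*}(x'-x)|\le t\}$$
has $\mu$-mass at least $c\ell^{2n+1}t^{2n}$.

By the strong Markov property, $\|J-J_{t_*}\|\le C\sqrt{1-t_*}/\ell$ with conditional probability at least $1/2$. In that event, every $x'$ in the set satisfies
$$|J(x'-x)|\le t+\sigma\ell+Ct_0\le2\ell t.$$
Since $c\ell^{2n+1}t^{2n}\ge\Lambda(2\ell t)^{2n}$ for large $\ell$, the pair $(x,J)$ is then crowded. Thus
$$\mathsf P(t_*\le1)\le2\,\mathsf P\big((x,J)\text{ crowded}\big).$$

Integrate over $x\sim\mu'$ and $z\sim\mathcal{CN}(0,I_n)$, and use (15). The values $|z|>\ell$ contribute at most $\sigma^{-2n}e^{-c\ell^2}$. This proves (17).

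**Step 3: an upper bound in $L^2$.** Write $p=p^\sigma$ and $g=g^\sigma$. For good $J$ we have $g\le T$, so
$$(p'-g)^2\le p'^2\mathbf 1_{p'>T}+4T\big(\sqrt{p'}-\sqrt g\big)^2.$$
Also $0\le p'\le p$, which gives
$$\int\big(\sqrt{p'}-\sqrt g\big)^2\le2D_\mu(J/\sigma)+2\int(p-p').$$
For every $J$ we have $\int(p'-g)^2\le2\sigma^{-2n}$, so the matrices that are not good contribute negligibly. By (14) and (17),
$$\mathsf E\int(p'-g)^2\,dy\lesssim\delta.\tag{18}$$

**Step 4: a lower bound in $L^2$.** Let $\beta=\mu'-\gamma$. By Plancherel's theorem, the left side of (18) equals
$$\int_{\mathbb C^n}\mathsf E|\hat\beta(J^\dagger w)|^2\,e^{-2\pi^2\sigma^2|w|^2}dw.$$
The direction of $J^\dagger w$ is uniform and independent of its length. That length lies in $[|w|/2,3|w|/2]$ with probability at least $1/2$. In polar coordinates, the integral is therefore at least
$$c\int_{\mathbb C^m}|\hat\beta(\xi)|^2|\xi|^{2n-2m}e^{-8\pi^2\sigma^2|\xi|^2}d\xi\ \ge\ c\,\sigma^{2m-2n}\int_{\mathbb C^m}|\hat\beta(\xi)|^2e^{-9\pi^2\sigma^2|\xi|^2}d\xi.$$

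The last integral equals $\iint\varphi_{9\sigma^2}(x-x')\,\beta(dx)\beta(dx')$. The squared masses of the atoms of $\mu'$ sum to at least $1/(4M)$. The two cross terms with $\gamma$ are each at most $\pi^{-m}$, and all other terms are nonnegative. So the integral is at least
$$\frac{(9\pi\sigma^2)^{-m}}{4M}-2\pi^{-m}.$$
If $M\le c\,snr^m$ with $c$ small, the first term dominates. The left side of (18) is then at least a constant times $snr^n/M$, which completes the proof. ∎

## Appendix D: Proof of Theorem 5.1

Let $B$ be the unit ball. Fix $h\in(0,1)$ and a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $\psi\ge0$. Let $\nu$ be $B$-exact with $N=N(B,R)$ support points $x_i$ in $(0,R)^d$. Write
$$\beta=\psi(\cdot/R)\,\nu=\sum_iw_i\delta_{x_i}.$$
Apply Lemma A.2, with $B'$ the ball of radius $1-h/2$, to $\psi(x/R)e^{-2\pi i\omega\cdot x}$. As $R\to\infty$,
$$\hat\beta(\omega)=R^d\hat\psi(R\omega)+o(1)\quad\text{uniformly for }|\omega|\le1-h.$$

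Put $f_h=f(\cdot/(1-h))$. The sign conditions give
$$\begin{aligned}(1-h)^d\hat f(0)\sum_iw_i^2&\le\sum_{i,j}w_iw_j\hat f_h(x_i-x_j)=\int f_h|\hat\beta|^2\\&\le\int_{|\omega|\le1-h}f_h|\hat\beta|^2=\Big(f(0)\int\psi^2+o(1)\Big)R^d.\end{aligned}$$
Also $\sum_iw_i=R^d\int\psi+o(1)$ and $(\sum_iw_i)^2\le N\sum_iw_i^2$. Hence
$$\theta_d\ge(1-h)^d\,\frac{\hat f(0)}{f(0)}\,\frac{(\int\psi)^2}{\int\psi^2}.$$
Let $h\to0$, and let $\psi$ tend to the indicator of the cube. ∎

## Appendix E: Proof of Theorem 6.1

Use the notation of Appendix B. We must show that the least $N$ is $(2+o(1))K\sqrt L$.

For achievability, take every $\nu_j$ to be the normalized counting measure of $\mathbb Z^2/((1+2h)K)$. It is $KB_j$-exact, because $B_j$ lies in the disc of radius $1+2h$. The resulting constellation lies in a square of side $(2+O(h))\sqrt L$. Steps 3–5 of the achievability proof apply unchanged.

For the converse, (13) shows that for almost every $u\in\mathcal U_\eta$ the grid eventually has a point within $O(1/K)$ of $\sqrt Lu$. Choose finitely many such $u$ whose convex hull contains a disc of radius $1-O(\eta)$. The side of the grid is then at least $(2-O(\eta))\sqrt L$.

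Next fix $u$ satisfying (13) with $|u|^2<\eta$, so that $B_u^\eta$ contains the disc of radius $1-3\eta$. Suppose that, along a subsequence, the spacing is at least $1/((1-4\eta)K)$. Then there is $\omega$ with $1/4\le|\omega|\le1-4\eta$ such that $e^{-2\pi i\omega\cdot x}$ is constant on the support of $\nu_u$.

Take a Schwartz function $f$ with $\hat f(0)=1$ and $\hat f$ supported in the disc of radius $\eta/2$. Then
$$\Big|\int fe^{-2\pi i\omega\cdot x}d\nu_u\Big|=\Big|\int f\,d\nu_u\Big|.$$
By (13), the left side tends to $0$ and the right side tends to $1$, a contradiction. So the spacing is at most $(1+O(\eta))/K$, and $N\ge(2-O(\eta))K\sqrt L$. Let $\eta\to0$. ∎

## References

[1] A. G. C. P. Ramos and M. R. D. Rodrigues, "Coherent fading channels driven by arbitrary inputs: Asymptotic characterization of the constrained capacity and related information- and estimation-theoretic quantities," arXiv:1210.4505.

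[2] M. R. D. Rodrigues, "Multiple-antenna fading coherent channels with arbitrary inputs: Characterization and optimization of the reliable information transmission rate," arXiv:1210.6777.

[3] G. Ungerboeck, "Channel coding with multilevel/phase signals," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[4] L. H. Ozarow and A. D. Wyner, "On the capacity of the Gaussian channel with a finite number of input levels," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[5] T. Koch, A. Martinez and A. Guillén i Fàbregas, "The capacity loss of dense constellations," arXiv:1205.5522.

[6] Y. Wu and S. Verdú, "The impact of constellation cardinality on Gaussian channel capacity," *Proc. Allerton Conf.*, 2010.

[7] Y. Ma, Y. Wu and P. Yang, "On the best approximation by finite Gaussian mixtures," arXiv:2404.08913.

[8] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.

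[9] H. Cohn and N. Elkies, "New upper bounds on sphere packings I," *Ann. of Math.*, vol. 157, 2003.

[10] M. Viazovska, "The sphere packing problem in dimension 8," *Ann. of Math.*, vol. 185, 2017.

[11] H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, "The sphere packing problem in dimension 24," *Ann. of Math.*, vol. 185, 2017.

[12] OpenAI, "A sharp Fourier certificate for planar circle packing," preprint, github.com/openai/math, 2026.

[13] A. Cohen, H. Cohn and M. Viazovska, "The stealthiest particle configurations in 8 and 24 dimensions," arXiv:2609.03121.

[14] Z. Goldfeld, K. Greenewald, Y. Polyanskiy and J. Weed, "Convergence of smoothed empirical measures with applications to entropy estimation," arXiv:1905.13576.

[15] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis*, AMS, 1994.

[16] E. M. Stein, "Note on the class $L\log L$," *Studia Math.*, vol. 32, 1969.
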